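\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Unirationality of Fermat hypersurfaces]{Unirationality of Fermat hypersurfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $p>0$ and let $d\ge2$ be prime to $p$.
We show that, for every $a\in K$, the hypersurface $x_1^d+\cdots+x_s^d=a$ is
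unirational over $K$ once $s\ge 2^{m^2}$, where $m$ is the sum of the digits
in base $p$ of any positive multiple of $d$. For fixed $p$, the Fermat
hypersurface of degree $d$ is thus unirational from dimension
$\exp(O(\ln^2 d))$ on. We also deduce that, in each positive characteristic
and for almost all degrees, every Fano Fermat hypersurface is unirational
over the prime field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a prime $p$, an integer $d\ge2$ prime to $p$ and an integer $s\ge3$, let
$X_{d,s}\subset\Pp^{s-1}$ denote the Fermat hypersurface
$$x_1^d+\cdots+x_s^d=0$$
over $\Ff_p$. It is smooth; it is a Fano variety if $s>d$ and a variety of
general type if $s<d$. A variety over a field $K$ is \emph{unirational over
$K$} if it is the target of a dominant rational map, defined over $K$, from
some affine space. The map may be inseparable. Let $U_p(d)$ be the least
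integer $s_0\ge3$ such that $X_{d,s}$ is unirational over $\Ff_p$ for all
$s\ge s_0$, and $U_p(d)=\infty$ if there is none.

\bigskip

The problem of deciding which Fermat hypersurfaces are unirational goes back
to Shioda \cite{Sh} and to Shioda and Katsura \cite{SK}. They proved that, if
$d$ divides $p^\nu+1$ for some $\nu$, then $X_{d,s}$ is unirational over
$\overline{\Ff}_p$ for all even $s\ge4$, and that this condition is necessary
for surfaces of degree at least $4$. The parity of $s$ plays no role, see
\cite{Shi}. However, the degrees that satisfy this condition form a set of
density zero \cite{Mo}.

For other degrees one may turn to the results on hypersurfaces of large
dimension, which started with Morin \cite{Mor}. Their bounds are at least
doubly exponential in $d$. In characteristic zero, every smooth hypersurface
of degree $d$ in $\Pp^n$ is unirational for large $n$ \cite{HMP}, and
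$n\ge2^{d!}$ is enough \cite{BR}. Over any algebraically closed field, Cheng
\cite{Ch2} obtained $n\ge2^{(d-1)2^{d-5}}$ for a general hypersurface of
degree $d\ge6$. The work closest to ours is \cite{Ch1}, where Cheng replaces
the degree by a finer invariant in characteristic $p$, the profile, and proves
that a general complete intersection of given profile and large dimension is
unirational. The theorems of \cite{Ch1} and \cite{Ch2} concern the general
member of a family, and do not decide the case of a given equation.

\bigskip

We give here an explicit bound for $U_p(d)$, valid for all $p$ and $d$, and
quasi-polynomial in $d$ when $p$ is fixed. It comes from a parametric
solution of Waring's problem, namely an identity
\begin{equation}
\label{eq:dag}\tag{\dag}
z=R_1(z,u)^d+\cdots+R_n(z,u)^d
\end{equation}
in which $u$ is a family of auxiliary variables and the rational functions
$R_i\in\Ff_p(z,u)$ are \emph{algebraically independent}. Without this last
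condition such identities are classical, and it is known that their length is
governed by the digits of $d$ in base $p$, see \cite{Pa}, \cite{Va},
\cite{LW}.

Section \ref{sec:digits} contains the notation for digits and a lower bound
for $U_p(d)$. In Section \ref{sec:multiples} we show that most integers have
a multiple with a small sum of digits. Section \ref{sec:additive} provides
the main tool, a change of variables by additive polynomials. In Section
\ref{sec:main} we construct (\ref{eq:dag}) and prove that
$x_1^d+\cdots+x_s^d=a$ is unirational over any field of characteristic $p$
containing $a$, for all $s>n$.

\bigskip

The following table collects the resulting bounds. Digits are taken in base
$p$, and $\eta>0$ is arbitrary.

\medskip
\renewcommand{\arraystretch}{1.4}
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\cline{2-3}
\multicolumn{1}{c|}{} & degree $d$ & $U_p(d)$ \\
\hline
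Theorem \ref{th:main} & has a multiple of digit sum $m$ & $\le 2^{m^2}$ \\
\hline
Corollary \ref{cor:all} & arbitrary & $\le (d+1)^{(p-1)(1+\log_p d)}$ \\
\hline
Corollary \ref{cor:most} & outside a set of upper density $\eta$ & $\le C(p,\eta)$ \\
\hline
Proposition \ref{prop:lower} & $p^a-1$ & $>(p-1)a$ \\
\hline
\end{tabular}
\end{center}
\medskip

The third line settles the unirationality of all the Fano hypersurfaces
$X_{d,s}$ for almost all $d$. We do not settle it for every $d$, nor do we
determine $U_p(d)$: for degrees such as $p^a-1$ our upper bound exceeds $d$.
The last line shows that some dependence on the digits is unavoidable.

As an example take $p=2$. The exact count (\ref{eq:count}) gives the values
below. None of these degrees divides a number $2^\nu+1$, and in each case the
bound covers the whole Fano range and part of the range of general type.

\medskip
\renewcommand{\arraystretch}{1.2}
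\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$d$ & $m$ & $U_2(d)\le$ \\
\hline
$73$ & $3$ & $61$ \\
\hline
$4369$ & $4$ & $897$ \\
\hline
$69905$ & $5$ & $31681$ \\
\hline
\end{tabular}
\end{center}

\section{Digits of the degree}
\label{sec:digits}

\subsection{Levels}

We write the expansion in base $p$ of an integer $e\ge0$ as
$e=\sum_i e_ip^i$, with $0\le e_i<p$, and we set $\gamma(e)=\sum_i e_i$.
Let $D$ be a positive multiple of $d$, and
$$m=\gamma(D),\qquad N=\prod_i(D_i+1).$$
Since $D$ is not a power of $p$, we have $m\ge2$. For $0\le j\le m$ let
$$T_j=\big\{e\ge0 \mid \gamma(e)=j \text{ and } e_i\le D_i \text{ for all } i\big\},
\qquad r_j=\#T_j.$$
These sets are non-empty, $T_0=\{0\}$, $T_m=\{D\}$, and $r_{m-1}$ is the
number of non-zero digits of $D$. Moreover $r_0+\cdots+r_m=N$, and
\begin{equation}
\label{eq:N}
m+1\le N\le\min(2^m,D+1).
\end{equation}

For a field $L$ of characteristic $p$, let $V_j\subset L[t]$ be the subspace
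spanned by the monomials $t^e$ with $e\in T_0\cup\cdots\cup T_j$, and let
$V_{-1}=0$. The field $L$ will be clear from the context.

\begin{lemma}
\label{lem:lucas}
The space $V_j$ is stable under all substitutions $t\mapsto\mu(t+\nu)$ with
$\mu,\nu\in L$. For $j\ge1$ and $e\in T_j$ we have
$$(t+\nu)^e\equiv t^e+\sum_{i\,:\,e_i>0}e_i\,\nu^{p^i}t^{e-p^i}\pmod{V_{j-2}}.$$
\end{lemma}

\begin{proof}
Expand the product $(t+\nu)^e=\prod_i(t^{p^i}+\nu^{p^i})^{e_i}$.
\end{proof}

\subsection{A lower bound}

By a theorem of Esnault \cite{Es}, a smooth projective variety $X$ over
$\Ff_q$ which is geometrically rationally chain connected satisfies
$\#X(\Ff_q)\equiv1\pmod q$. This applies if $X$ is unirational over
$\overline{\Ff}_q$. The use of this congruence as an obstruction is standard,
see for instance \cite{RW}.

\begin{proposition}
\label{prop:lower}
Let $d=p^a-1$ and $s=\gamma(d)=(p-1)a$, and suppose that $s\ge3$. Then
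$X_{d,s}$ is not unirational over $\overline{\Ff}_p$.
\end{proposition}

\begin{proof}
Set $q=p^a$. The number of solutions of $x_1^d+\cdots+x_s^d=0$ in $\Ff_q^s$
is $S=1+(q-1)\#X_{d,s}(\Ff_q)$, so it is enough to show that $q\nmid S$.
A vector is a solution exactly when $p$ divides its number of non-zero
entries. Hence, $\zeta$ being a primitive complex $p$th root of unity,
$$S=\sum_{p\mid j}\binom sj(q-1)^j\equiv\sum_{p\mid j}(-1)^j\binom sj
=\frac1p\Tr_{\Qq(\zeta)/\Qq}\big((1-\zeta)^s\big)\pmod q.$$
We have $(1-\zeta)^{p-1}=p\varepsilon$ for a unit $\varepsilon$ of
$\Zz[\zeta]$, so the right-hand side is $p^{a-1}\Tr(\varepsilon^a)$. All the
conjugates of $\varepsilon^a$ are congruent modulo $1-\zeta$. Thus
$\Tr(\varepsilon^a)\equiv(p-1)\varepsilon^a\not\equiv0$ modulo $1-\zeta$, and
$q\nmid S$.
\end{proof}

\section{Multiples with few digits}
\label{sec:multiples}

It is known that almost all primes have a multiple with a bounded number of
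non-zero binary digits, see \cite{El} and the work of Bourgain and Shparlinski
quoted there. We need a version for composite numbers. It is used only for
Corollary~\ref{cor:most}.

We rely on the following theorem of Bourgain, Glibichuk and Konyagin
\cite{BGK}. There are constants $\delta>0$ and $Q_0$ such that, for every
prime $\ell>Q_0$, every subgroup $H\subset\Ff_\ell^*$ with
$\#H\ge\ell^{1/6}$ and every $c\in\Ff_\ell^*$,
\begin{equation}
\label{eq:bgk}
\Big|\sum_{h\in H}\exp\big(2\pi\sqrt{-1}\,ch/\ell\big)\Big|\le\ell^{-\delta}\,\#H.
\end{equation}
We also use a standard consequence of the Brun--Titchmarsh inequality:
uniformly for $n\ge1$ and $x\ge3$,
\begin{equation}
\label{eq:bt}
\sum_{\substack{\ell\le x\\ \ell\equiv1\bmod n}}\frac1\ell\ll\frac{\ln\ln x}{\varphi(n)}.
\end{equation}
In this section $\ell$ and $\ell'$ always denote primes.

\begin{proposition}
\label{prop:multiples}
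For every $\eta>0$ there is an integer $m_0=m_0(p,\eta)$ with the following
property. The set of integers $d$ prime to $p$ that have no positive multiple
$D$ with $\gamma(D)\le m_0$ has upper density at most $\eta$.
\end{proposition}

\begin{proof}
Let $Q\ge Q_0$ and $B$ be integers, and let $\rad(d)$ be the product of the
primes dividing $d$. Consider four conditions on $d$:
\begin{enumerate}
\item[(a)] $d/\rad(d)\le Q^{1/12}$;
\item[(b)] for each $\ell\mid d$ with $\ell>Q$, the order of $p$ modulo
$\ell$ is at least $\ell^{1/3}$;
\item[(c)] for each $\ell\mid d$ with $\ell>Q$, we have
$\prod_{\ell'\mid d,\ \ell'<\ell}\gcd(\ell-1,\ell'-1)\le\ell^{1/12}$;
\item[(d)] the largest divisor $d_0$ of $d$ whose prime factors are all at
most $Q$ satisfies $d_0\le B$.
\end{enumerate}

We first check that each of (a), (b), (c) fails on a set whose upper density
tends to $0$ as $Q\to\infty$. If (a) fails, then $d$ is divisible by a square
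larger than $Q^{1/12}$, and the series $\sum n^{-2}$ converges. A prime
$\ell\le x$ modulo which $p$ has order less than $\ell^{1/3}$ divides
$\prod_{n\le x^{1/3}}(p^n-1)$. There are $O_p(x^{2/3})$ such primes, so the
sum of their reciprocals converges, which deals with (b). If (c) fails, then
the sum of $12\ln\gcd(\ell-1,\ell'-1)/\ln\ell$ over the pairs $\ell'<\ell$
with $\ell\ell'\mid d$ and $\ell>Q$ exceeds $1$. Such integers $d$ have upper
density at most
$$12\sum_{\ell>Q}\ \sum_{\ell'<\ell}\frac{\ln\gcd(\ell-1,\ell'-1)}{\ell\,\ell'\ln\ell}.$$
This is the tail of a convergent series. Indeed, write the numerator as the
sum of the von Mangoldt function $\Lambda(n)$ over the common divisors $n$ of
$\ell-1$ and $\ell'-1$, and group the $\ell$ according to the ranges
$2^i<\ln\ell\le2^{i+1}$. By (\ref{eq:bt}) the whole series is
$$\ll\sum_{n\ge2}\frac{\Lambda(n)}{\varphi(n)^2}\sum_{i\ge0}\frac{(i+1)^2}{2^i}<\infty.$$
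Finally, if (d) fails, then $d$ is divisible by a power larger than $B^{1/Q}$
of some prime $\ell\le Q$. This has upper density at most $QB^{-1/Q}$. We may
therefore choose $Q$, and then $B$, so that the four conditions hold outside
a set of upper density at most $\eta$.

Let $m_0\ge1/\delta$ be a multiple of $B!$, and let $d$ be prime to $p$ and
satisfy (a)--(d). By (a) we have $d=d_0\ell_1\cdots\ell_k$ with
$Q<\ell_1<\cdots<\ell_k$. We show by induction on $i$ that
$d_0\ell_1\cdots\ell_i$ divides a sum of $m_0$ powers of $p$. For $i=0$ take
all the powers equal to $1$. Suppose that $d'=d_0\ell_1\cdots\ell_{i-1}$
divides $c_1+\cdots+c_{m_0}$, where the $c_j$ are powers of $p$, and set
$\ell=\ell_i$. By (a) and (c), $\gcd(\ell-1,\varphi(d'))\le\ell^{1/6}$. By
(b), the subgroup $H\subset\Ff_\ell^*$ generated by $p^{\varphi(d')}$ then
has at least $\ell^{1/6}$ elements. By orthogonality of characters and
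(\ref{eq:bgk}), the number of solutions of
$$c_1h_1+\cdots+c_{m_0}h_{m_0}=0\quad\text{with } h_j\in H$$
is at least $\ell^{-1}(\#H)^{m_0}\big(1-(\ell-1)\ell^{-m_0\delta}\big)>0$.
Take a solution and represent each $h_j$ by a power of $p^{\varphi(d')}$.
These powers are congruent to $1$ modulo $d'$, so $\sum c_jh_j$ is divisible
by $d'\ell$. This completes the induction. Since
$\gamma(e+e')\le\gamma(e)+\gamma(e')$, a sum of $m_0$ powers of $p$ has digit
sum at most $m_0$.
\end{proof}

\section{Additive polynomials}
\label{sec:additive}

Let $M$ be a perfect field of characteristic $p$. If $\nu=(\nu_1,\ldots,\nu_h)$
is algebraically independent over $M$, we denote by $M\langle\nu\rangle$ the
perfect closure of $M(\nu)$, and we call $\nu$ a \emph{system of coordinates}
of this field over $M$. We want to know when some given additive polynomials
in $\nu$ can be taken as new coordinates.

\subsection{Change of coordinates}

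We use Ore's ring of additive polynomials and its adjoint, see \cite{Or} and
\cite[Chapter 1]{Go}. Let $\Rr=M[\tau,\tau^{-1}]$, with the rule
$\tau c=c^p\tau$ for $c\in M$. This ring acts on every perfect extension of
$M$, with $\tau$ acting as $x\mapsto x^p$. The formula
$(c\tau^i)^*=\tau^{-i}c$ defines an anti-automorphism of $\Rr$. For a matrix
$A=(A_{fk})$ over $\Rr$, let $A^*$ be the transpose of $(A_{fk}^*)$. Then
$(AB)^*=B^*A^*$.

\begin{lemma}
\label{lem:coordinates}
Let $A$ be an $r\times h$ matrix over $M[\tau]$, with $r\le h$. Suppose that
the map $A^*:\overline M^{\,r}\to\overline M^{\,h}$ is injective. Then, for
every $g\in M^r$, the $r$ entries of $g+A\nu$ are part of a system of
coordinates of $M\langle\nu\rangle$ over $M$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in M[\tau]$ be non-zero, with $i=\deg\alpha-\deg\beta\ge0$.
As $M$ is perfect, there is $c\in M$ such that
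$\deg(\alpha-\beta c\tau^i)<\deg\alpha$. Euclid's algorithm, performed by
column operations, thus provides $P\in\mathrm{GL}_h(\Rr)$ such that
$AP=(B\mid0)$, where $B$ is a lower triangular $r\times r$ matrix. The matrix
$B^*$ is upper triangular, and it is injective on $\overline M^{\,r}$ because
$(AP)^*=P^*A^*$ is.

We claim that each diagonal entry of $B$ has the form $c\tau^i$ with
$c\neq0$, and so is a unit of $\Rr$. Otherwise let $B_{aa}$ be the first one
which does not. Then $B_{aa}^*$ is zero or has at least two terms, so it
vanishes at some $\chi_a\in\overline M\setminus\{0\}$. Set $\chi_i=0$ for
$i>a$. Since the preceding diagonal entries are units, we can solve
successively for $\chi_{a-1},\ldots,\chi_1$ so that $B^*\chi=0$. This is a
contradiction.

Hence $B$ is invertible, and $A$ consists of the first $r$ rows of the
invertible matrix $W=\operatorname{diag}(B,I_{h-r})P^{-1}$. The $h$ entries
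of $W\nu$ generate the same perfect field over $M$ as $\nu=W^{-1}(W\nu)$. So
they form a system of coordinates, and they still do after adding elements
of $M$.
\end{proof}

\subsection{Generic translations}

Let $1\le j\le m$, and let $b_{k,e}\in M$ for $1\le k\le h$ and $e\in T_j$.
By Lemma \ref{lem:lucas},
\begin{equation}
\label{eq:translate}
\sum_{k=1}^h\sum_{e\in T_j}b_{k,e}\big((t+\nu_k)^e-t^e\big)
\equiv\sum_{f\in T_{j-1}}(A\nu)_f\,t^f\pmod{V_{j-2}},
\end{equation}
where $A$ is the $r_{j-1}\times h$ matrix with entries
\begin{equation}
\label{eq:matrix}
A_{fk}=\sum_{i\,:\,f_i<D_i}(f_i+1)\,b_{k,f+p^i}\,\tau^i
\qquad(f\in T_{j-1},\ 1\le k\le h).
\end{equation}

\begin{proposition}
\label{prop:generic}
Suppose that the $b_{k,e}$ are algebraically independent over $\Ff_p$ and
that $h>r_{j-1}$. Then, for any elements $g_f\in M$, the elements
$g_f+(A\nu)_f$, $f\in T_{j-1}$, are part of a system of coordinates of
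$M\langle\nu\rangle$ over $M$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:coordinates} it suffices to show that $A^*$ is injective.
Suppose that $A^*\chi=0$ for a non-zero family $\chi=(\chi_f)$ in
$\overline M$. Let $a$ be the largest index with $D_a\neq0$. Raising the
$k$th entry of $A^*\chi$ to the power $p^a$, we see that
$(b_{k,e})_{e\in T_j}$ is a zero of the polynomial
$$\Phi(Y)=\sum_{f\in T_{j-1}}\ \sum_{i\,:\,f_i<D_i}
(f_i+1)\,\chi_f^{p^{a-i}}\,\big(Y_{f+p^i}\big)^{p^{a-i}}$$
in the variables $Y_e$, $e\in T_j$. Distinct pairs $(f,i)$ give distinct
monomials. Each $f\in T_{j-1}$ occurs in at least one pair, because
$f\neq D$, and $0<f_i+1<p$ for every pair. Therefore $\Phi\neq0$.

It follows that, for each $k$, the $r_j$ elements $b_{k,e}$ are algebraically
dependent over $\Ff_p(\chi)$. So the field $\Ff_p(\chi,b)$ has transcendence
degree at most $r_{j-1}+h(r_j-1)$ over $\Ff_p$. This number is less than
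$hr_j$, which contradicts the independence of the $b_{k,e}$.
\end{proof}

\begin{remark*}
The strict inequality $h>r_{j-1}$ matters. The polynomial $b_1\nu_1+b_1'\nu_1^p$
is not a coordinate, whereas $b_1\nu_1+b_1'\nu_1^p+b_2\nu_2+b_2'\nu_2^p$ is
one when its coefficients are algebraically independent.
\end{remark*}

\section{Parametrized sums of $d$th powers}
\label{sec:main}

We can now prove the main result.

\begin{theorem}
\label{th:main}
Let $d\ge2$ be prime to $p$ and let $D=\sum_iD_ip^i$ be a positive multiple
of $d$, written in base $p$. Set $m=\sum_iD_i$ and $N=\prod_i(D_i+1)$. Then,
for every $s\ge N^m$, every field $K$ of characteristic $p$ and every
$a\in K$, the affine hypersurface
$$x_1^d+\cdots+x_s^d=a$$
is unirational over $K$. In particular $U_p(d)\le N^m\le2^{m^2}$.
\end{theorem}

The proof gives the conclusion for all $s>n(D)$, where
\begin{equation}
\label{eq:count}
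n(D)=2\lambda\,r_{m-1}\prod_{j=2}^{m-1}\big(1+\max(r_j,r_{j-1}+1)\big)
\end{equation}
and $\lambda$ is the least positive integer for which
$\alpha_1^D+\cdots+\alpha_\lambda^D=0$ has a solution with all
$\alpha_l\in\Ff_p^*$. Since $\alpha^D=\alpha^m$ on $\Ff_p$, Chevalley's
theorem gives $\lambda\le m+1$. For $p=2$ we have $\lambda=2$.

Let us outline the argument. We construct families of lines that sweep out an
affine space, and along which the sum of the $D$th powers of the coordinates
lies in $V_j$, for $j=m-1,\ldots,1$. To pass from $j$ to $j-1$ we add several
rescaled and translated copies of one family, in such a way that the terms of
level $j$ cancel. Lowering a degree by taking differences of translates is an
old device in Waring's problem \cite{Wr}, and an induction on the degree of
the fibres is also the principle of Morin's method \cite{Mor}. Here the
scaling factors keep the copies independent. The translations, thanks to
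Proposition~\ref{prop:generic}, turn all the coefficients of level $j-1$ into
free variables at once, so that the number of steps is the sum of the digits
rather than the degree.

\medskip

\textbf{Notation.} For a finite family $x$ we denote by $F(x)$ the sum of the
$D$th powers of its members. Let $1\le j\le m-1$. A \emph{block of level $j$
and size $n$} consists of a field $L=\Ff_p\langle c,u\rangle$, with
coordinates $c=(c_e)_{e\in T_j}$ and a further finite family $u$, and of a
family $x=(x_1,\ldots,x_n)$ in $L[t]$ such that:
\begin{enumerate}
\item[(i)] $x_1,\ldots,x_n$ are algebraically independent over $\Ff_p$;
\item[(ii)] $F(x)\equiv\sum_{e\in T_j}c_et^e\pmod{V_{j-1}}$.
\end{enumerate}

\medskip

\textbf{A block of level $m-1$.}
Let $I=\{i\mid D_i\neq0\}$ and $r=\#I=r_{m-1}$. Fix
$\alpha_1,\ldots,\alpha_\lambda$ as above. Take indeterminates $a_k$ and
$\nu_{k,l}$, for $1\le k\le r$ and $1\le l\le\lambda$, let $L$ be the perfect
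field they generate over $\Ff_p$, and set
$$x_{k,l}=\alpha_l\,a_k\,(t+\nu_{k,l}).$$
Condition (i) holds because the $\nu_{k,l}$ are algebraically independent
over the field $\Ff_p(a_1,\ldots,a_r,t)$. The coefficient of $t^D$ in $F(x)$
is zero. The elements of $T_{m-1}$ are the $D-p^i$ with $i\in I$, and by
Lemma \ref{lem:lucas} the corresponding coefficients are
$$c_{D-p^i}=D_i\Big(\sum_{k=1}^r a_k^{D/p^i}w_k\Big)^{p^i},
\qquad\text{where } w_k=\sum_{l=1}^\lambda\alpha_l^D\nu_{k,l}.$$
In the system of coordinates of $L$ we may replace each $\nu_{k,1}$ by $w_k$.
The matrix $(a_k^{D/p^i})_{i,k}$ is invertible, since the $r!$ monomials in
its determinant are distinct. So we may in turn replace the $w_k$ by the
$c_{D-p^i}$. This gives a block of level $m-1$ and size $\lambda r_{m-1}$.

\medskip

\textbf{Independent copies of a block.}
Let $L=\Ff_p\langle c,u\rangle$ and $x$ form a block of level $j\ge2$ and
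size $n$. Set $h=\max(r_j,r_{j-1}+1)$. Take copies $c^{(1)},\ldots,c^{(h)}$
of $c$, copies $u^{(0)},\ldots,u^{(h)}$ of $u$, and further indeterminates
$\mu_1,\ldots,\mu_h$. Let $M$ be the perfect field that has all these
indeterminates as a system of coordinates over $\Ff_p$. For $e\in T_j$ we
define
\begin{equation}
\label{eq:cancel}
b_{k,e}=c^{(k)}_e\mu_k^e\quad(1\le k\le h),
\qquad c^{(0)}_e=-\sum_{k=1}^hb_{k,e}.
\end{equation}
The $b_{k,e}$ are algebraically independent over $\Ff_p$.

We claim that the family $(c^{(k)},u^{(k)})_{0\le k\le h}$ is also
algebraically independent over $\Ff_p$. Since $h\ge r_j$, there is an
injection $e\mapsto k(e)$ from $T_j$ to $\{1,\ldots,h\}$. Give weight $1$ to
the indeterminates $c_e^{(k(e))}$ and weight $0$ to all the others. The part
of highest weight of $c_e^{(0)}$ is then $-c_e^{(k(e))}\mu_{k(e)}^e$. These
monomials involve distinct $\mu_k$, with positive exponents. Together with
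$c^{(1)},\ldots,c^{(h)}$ and the $u^{(k)}$, they are therefore algebraically
independent. Polynomials whose parts of highest weight are algebraically
independent are themselves algebraically independent, whence the claim.

For $0\le k\le h$ we thus have an embedding $\iota_k:L\to M$ that sends
$(c,u)$ to $(c^{(k)},u^{(k)})$. Let $L'=M\langle\nu_1,\ldots,\nu_h\rangle$,
with new indeterminates $\nu_k$, and set
$$t_0=t,\qquad t_k=\mu_k(t+\nu_k)\quad(1\le k\le h).$$
We extend $\iota_k$ to a homomorphism $L[t]\to L'[t]$ by $t\mapsto t_k$, and
we consider the family
$$x'=\big(\iota_0(x),\ldots,\iota_h(x)\big).$$
The elements $t_0,\ldots,t_h$ are algebraically independent over $M$. By the
claim, the whole family $(c^{(k)},u^{(k)},t_k)_{0\le k\le h}$ is
algebraically independent over $\Ff_p$. For each $k$, the members of
$\iota_k(x)$ are algebraically independent over $\Ff_p$ and algebraic over
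$\Ff_p(c^{(k)},u^{(k)},t_k)$. Hence $x'$ satisfies (i).

\medskip

\textbf{From level $j$ to level $j-1$.}
Write $F(x)=\sum_{e\in T_j}c_et^e+G$ with $G\in V_{j-1}$. By
(\ref{eq:cancel}),
$$F(x')=\sum_{k=1}^h\sum_{e\in T_j}b_{k,e}\big((t+\nu_k)^e-t^e\big)
+\sum_{k=0}^h\iota_k(G).$$
For $f\in T_{j-1}$ and $k\ge1$, Lemma \ref{lem:lucas} gives
$t_k^f\equiv\mu_k^ft^f$ modulo $V_{j-2}$. So the last sum is congruent modulo
$V_{j-2}$ to a polynomial $\sum_{f\in T_{j-1}}g_ft^f$ whose coefficients lie
in $M$: they do not involve the $\nu_k$. With (\ref{eq:translate}) we get
$$F(x')\equiv\sum_{f\in T_{j-1}}\big(g_f+(A\nu)_f\big)\,t^f\pmod{V_{j-2}}.$$
Since $h>r_{j-1}$, Proposition \ref{prop:generic} shows that the coefficients
on the right are part of a system of coordinates of $L'$ over $M$. Adding the
coordinates of $M$, we obtain a system of coordinates of $L'$ over $\Ff_p$.
Thus $L'$ and $x'$ form a block of level $j-1$ and size $(h+1)n$.

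Applying this for $j=m-1,\ldots,2$, we reach a block of level $1$ and size
$n(D)/2$.

\medskip

\textbf{The last level.}
For this block we have $F(x)=g+\sum_{i\in I}c_{p^i}t^{p^i}$ with $g\in L$.
Take two copies of its coordinates, let
$M=\Ff_p\langle c^{(1)},u^{(1)},c^{(2)},u^{(2)}\rangle$, and substitute new
indeterminates $\nu_1$ and $\nu_2$ for $t$ in the two copies of $x$. We get a
family $y=(y_1,\ldots,y_n)$ in $M\langle\nu_1,\nu_2\rangle$, where now
$n=n(D)$. It is algebraically independent over $\Ff_p$, and
$$F(y)=g'+A\nu,$$
where $g'\in M$ and $A$ is the matrix (\ref{eq:matrix}) for $j=1$, $h=2$ and
$b_{k,e}=c_e^{(k)}$. As $r_0=1$, Proposition \ref{prop:generic} shows that
$z=F(y)$ is part of a system of coordinates. Denoting by $u$ the remaining
coordinates over $\Ff_p$, we have
$$y_1^D+\cdots+y_n^D=z,\qquad y_i\in\Ff_p\langle z,u\rangle.$$

\medskip

\textbf{Removing the $p$th roots.}
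Choose a power $q$ of $p$ such that $q\equiv1\pmod d$ and
$y_i^q\in\Ff_p(z,u)$ for all $i$. Set
$$R_i=y_i^{qD/d}\,z^{-(q-1)/d}\in\Ff_p(z,u).$$
Then $R_1^d+\cdots+R_n^d=z^q/z^{q-1}=z$, which is (\ref{eq:dag}). The field
$\Ff_p(R_1,\ldots,R_n)$ contains $z$, hence a positive power of each $y_i$.
So the $R_i$ are algebraically independent over $\Ff_p$.

\medskip

\textbf{End of the proof.}
Let $K$ have characteristic $p$, let $a\in K$ and let $s>n$. The hypersurface
$Y$ with equation $x_1^d+\cdots+x_s^d=a$ is geometrically integral, because
$s\ge3$ and $p\nmid d$. Dominance is preserved by extension of scalars, so
the $R_i$ are algebraically independent over $K$. Thus $K(R_1,\ldots,R_n)$
has transcendence degree $n-1$ over $K(z)$.

Take indeterminates $v=(v_1,\ldots,v_{s-n})$ and embed $K(z,u)$ in $K(v,u)$
by
$$z\longmapsto a-v_1^d-\cdots-v_{s-n}^d.$$
Then $(R_1,\ldots,R_n,v_1,\ldots,v_{s-n})$ is a point of $Y$ over $K(v,u)$.
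Since $u$ is algebraically independent over $K(v)$, the fields $K(z,u)$ and
$K(v)$ are algebraically disjoint over $K(z)$. The coordinates of our point
therefore generate a field of transcendence degree $(n-1)+(s-n)=\dim Y$ over
$K$. They define a dominant rational map to $Y$, and $Y$ is unirational over
$K$. For $K=\Ff_p$ and $a=0$, the variety $Y$ is the cone over $X_{d,s}$,
which is then unirational too.

It remains to check that $n(D)<N^m$. Each of the $m-2$ factors of the product
in (\ref{eq:count}) is at most $1+r_{j-1}+r_j\le N$. We also have
$\lambda\le m+1\le N$ and $2r_{m-1}\le2^{r_{m-1}}\le N$. If $N=m+1$, then
$r_{m-1}=1$ and $2r_{m-1}<N$. So $2\lambda r_{m-1}<N^2$ in all cases.
Finally $N^m\le2^{m^2}$ by (\ref{eq:N}).\qed

\medskip

\begin{corollary}
\label{cor:all}
For every $d\ge2$ prime to $p$ we have
$$U_p(d)\le(d+1)^{\gamma(d)}\le(d+1)^{(p-1)(1+\log_pd)}.$$
\end{corollary}

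\begin{proof}
Take $D=d$ in Theorem \ref{th:main} and use (\ref{eq:N}).
\end{proof}

\begin{corollary}
\label{cor:most}
For every $\eta>0$ there is a constant $C(p,\eta)$ such that the set of $d$
prime to $p$ with $U_p(d)>C(p,\eta)$ has upper density at most $\eta$.
Consequently, for all $d$ prime to $p$ outside a set of density zero, every
Fano hypersurface $X_{d,s}$ is unirational over $\Ff_p$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:main} we may take $C(p,\eta)=2^{m_0^2}$, with $m_0$ given
by Proposition \ref{prop:multiples}. The set of $d$ with $U_p(d)>d$ then has
upper density at most $\eta$ for every $\eta>0$.
\end{proof}

\medskip

\textbf{Question.} For $d=2^m-1$ we have found that $m<U_2(d)\le2^{m^2}$.
Is $U_2(d)$ bounded by a polynomial in $d$, or even by a polynomial in $m$?

\begin{thebibliography}{99}

\bibitem{BR} R.~Beheshti, E.~Riedl,
\emph{Linear subspaces of hypersurfaces.}
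Duke Math. J. 170 (2021), 2263--2288.

\bibitem{BGK} J.~Bourgain, A.~Glibichuk, S.~Konyagin,
\emph{Estimates for the number of sums and products and for exponential sums
in fields of prime order.}
J. London Math. Soc. 73 (2006), 380--398.

\bibitem{Ch1} R.~Cheng,
\emph{Profiles, linear spaces, and unirationality of complete intersections.}
arXiv:2508.08395 (2025).

\bibitem{Ch2} R.~Cheng,
\emph{Unirationality of hypersurfaces via highly tangent lines.}
arXiv:2511.07545 (2025).

\bibitem{El} C.~Elsholtz,
\emph{Almost all primes have a multiple of small Hamming weight.}
Bull. Aust. Math. Soc. 94 (2016), 224--235.

\bibitem{Es} H.~Esnault,
\emph{Varieties over a finite field with trivial Chow group of $0$-cycles
have a rational point.}
Invent. Math. 151 (2003), 187--191.

\bibitem{Go} D.~Goss,
\emph{Basic structures of function field arithmetic.}
Springer, Berlin (1996).

\bibitem{HMP} J.~Harris, B.~Mazur, R.~Pandharipande,
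\emph{Hypersurfaces of low degree.}
Duke Math. J. 95 (1998), 125--160.

\bibitem{LW} Y.-R.~Liu, T.~Wooley,
\emph{The unrestricted variant of Waring's problem in function fields.}
Funct. Approx. Comment. Math. 37 (2007), 285--291.

\bibitem{Mo} P.~Moree,
\emph{On the divisors of $a^k+b^k$.}
Acta Arith. 80 (1997), 197--212.

\bibitem{Mor} U.~Morin,
\emph{Sull'unirazionalit\`a dell'ipersuperficie algebrica di qualunque ordine
e dimensione sufficientemente alta.}
Atti del Secondo Congresso dell'Unione Matematica Italiana (Bologna, 1940),
Rome (1942), 298--302.

\bibitem{Or} O.~Ore,
\emph{On a special class of polynomials.}
Trans. Amer. Math. Soc. 35 (1933), 559--584.

\bibitem{Pa} R.E.A.C.~Paley,
\emph{Theorems on polynomials in a Galois field.}
Quart. J. Math. 4 (1933), 52--63.

\bibitem{RW} E.~Riedl, M.~Woolf,
\emph{Rational curves on complete intersections in positive characteristic.}
arXiv:1609.05958 (2016).

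\bibitem{Shi} I.~Shimada,
\emph{Unirationality of certain complete intersections in positive
characteristics.}
T\^ohoku Math. J. 44 (1992), 379--393.

\bibitem{Sh} T.~Shioda,
\emph{An example of unirational surfaces in characteristic $p$.}
Math. Ann. 211 (1974), 233--236.

\bibitem{SK} T.~Shioda, T.~Katsura,
\emph{On Fermat varieties.}
T\^ohoku Math. J. 31 (1979), 97--115.

\bibitem{Va} L.N.~Vaserstein,
\emph{Waring's problem for algebras over fields.}
J. Number Theory 26 (1987), 286--298.

\bibitem{Wr} E.M.~Wright,
\emph{An easier Waring's problem.}
J. London Math. Soc. 9 (1934), 267--272.

\end{thebibliography}
\end{document}
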